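\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb E}

\title{Optimal Truthful Kidney Exchange between Two Hospitals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two hospitals report patient--donor pairs to a clearinghouse, which arranges pairwise exchanges. Each hospital can hide pairs and match them privately. In the standard model it also has recourse to the reported pairs that the clearinghouse leaves unmatched. The best approximation ratio of a universally truthful mechanism was known to lie between $3/2$ and $2$. I show that it is exactly $5/3$. Without recourse it is exactly $3/2$, and the best ratio of a mechanism that is truthful in expectation is exactly $5/4$. With recourse, truthfulness in expectation forces a ratio of at least $14/11$, so the known lower bound of $5/4$ is not tight in the standard model. The approach adapts the promised-payoff method of Guo and Shmaya to two agents with competing claims.
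\end{abstract}

\section{Introduction}

A kidney patient whose willing donor is incompatible can swap donors with another patient in the same position. Hospitals find more such swaps when they pool their patient--donor pairs. A hospital, however, cares about its own patients, and only it knows which pairs it has. It cannot invent a pair, but it can keep one out of the pool. As a result, no truthful clearinghouse can always arrange the largest number of transplants.

\cite{AFKP} ask how much must be lost. They measure a mechanism by the worst-case ratio of the largest possible number of transplants to the expected number achieved. For two hospitals they show that the best deterministic ratio is $2$. The value of randomization has remained open even in this case. The bounds of \cite{AFKP} and \cite{CFP} place the best ratio between $3/2$ and $2$ for \emph{universally truthful} mechanisms, which are truthful for every outcome of their coin tosses. They place it between $5/4$ and $3/2$ for mechanisms that are \emph{truthful in expectation}. I know of no later published improvement.

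This paper attacks the question with an idea from the study of project choice by \cite{GS}. When an agent can only conceal options, truthfulness is a monotonicity property of his payoff. The designer can therefore fix a promised payoff first and look for a lottery that delivers it afterwards. Conversely, whatever is granted to one report must be affordable for every type that could have sent it. With two hospitals there are two promises, and the difficulty is that one matching must pay for both.

\paragraph{Main results.} I consider two environments. \emph{With recourse}, a hospital can privately match any of its pairs that the clearinghouse has not matched. This is the model of \cite{AFKP}. \emph{Without recourse}, it can match only the hidden pairs among themselves. The optimal ratios are as follows.
\begin{center}
\begin{tabular}{lccc}
\hline
 & Earlier bounds & With recourse & Without recourse\\
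\hline
Universally truthful & $[3/2,\,2]$ & $5/3$ & $3/2$\\
Truthful in expectation & $[5/4,\,3/2]$ & at least $14/11$ & $5/4$\\
\hline
\end{tabular}
\end{center}
The value $5/3$ closes the gap for universally truthful mechanisms in the standard model, and both of its bounds are new. The last column shows that the two known lower bounds are attained when there is no recourse. All three exact values are achieved in polynomial time. In the fourth case I improve the lower bound but do not determine the optimum.

\paragraph{Related literature.} The closest papers are \cite{AFKP} and \cite{CFP}. The path example in subsection~\ref{se:pre} is credited by the former to unpublished work of Roth, S\"onmez and \"Unver. The lower bounds of $5/4$ and $3/2$ drawn from it are due to the latter, and I include their short derivation. One of the three rules in the mechanism with ratio $5/3$ is the deterministic rule of \cite{AFKP}. \cite{EK} reduce the variance of hospitals' payoffs while keeping the ratio $2$. \cite{AR} and \cite{Blum} study participation in random instances. The worst-case approach to mechanisms without money follows \cite{PT}.

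The proposal-wide maximal-payoff mechanism of \cite{GS} gives a single agent exactly his best payoff from proposing one project alone, and it uses his other projects in place of rejection. Theorem~\ref{th:exp} has the same two features on the path example. \cite{CKKM} use a related device, which sets each agent's payoff to a fixed fraction of what his best deviation would bring. Their agents own the selected items and get nothing from items they hide.

\section{Model and mechanism}

An instance is a finite graph $G$ whose vertices are partitioned into $V_1$ and $V_2$. Hospital $i$ owns $V_i$, and $j$ always denotes the other hospital. An edge is \emph{internal} if its ends have the same owner and \emph{external} otherwise. A matching $M$ covers a set $V(M)$ of vertices and gives hospital $i$ the payoff $u_i(M)=|V(M)\cap V_i|$. Write $\nu(\cdot)$ for the size of a maximum matching.

A \emph{mechanism} $f$ assigns to each instance a lottery over its matchings. It may use the names of the vertices. If hospital $i$ hides $H\subseteq V_i$, a matching $M$ is drawn from $f(G-H)$, and the hospital receives
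\[
\begin{cases}
u_i(M)+2\nu(G[V_i\setminus V(M)]) & \text{with recourse},\\
u_i(M)+2\nu(G[H]) & \text{without recourse}.
\end{cases}
\]
The mechanism is \emph{truthful in expectation} if the expectation of this amount is at most $\E u_i(f(G))$ for all $G$, $i$ and $H$. A deterministic mechanism with this property is \emph{truthful}. A \emph{universally truthful} mechanism is a lottery, independent of the instance, over deterministic truthful mechanisms.

Let $\nu=\nu(G)$ and $\nu_i=\nu(G[V_i])$. The \emph{surplus} is $s=\nu-\nu_1-\nu_2$, and hospital $i$'s \emph{gain} is its payoff minus $2\nu_i$. The gains $g_i(M)=u_i(M)-2\nu_i$ of any matching satisfy
\begin{equation}\label{eq:basic}
g_1(M)+g_2(M)\leqslant 2s,\qquad g_i(M)-g_j(M)\leqslant 2\nu_j.
\end{equation}
The second inequality holds because external edges count equally for both hospitals, so $u_i(M)-u_j(M)\leqslant2\nu_i$. Since a hospital can hide everything, truthfulness makes its expected gain nonnegative. This is \emph{individual rationality}.

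\subsection{Promised gains}

Suppose that hospital $i$ hides $H$. Mark quantities of $G'=G-H$ with a prime, and let $\lambda=\nu_i-\nu_i'-\nu(G[H])$, a nonnegative integer. Call a real function $P$ of the instance \emph{hiding-proof for $i$} if $P(G)\geqslant P(G')-2\lambda$ for all $G$ and $H\subseteq V_i$.

\begin{proposition}\label{pr:promise}
Without recourse, a mechanism is truthful in expectation if and only if each hospital's expected gain is hiding-proof for that hospital. The functions that are hiding-proof for $i$ include $0$ and $2\nu_j$. They are closed under minima, maxima, convex combinations, and rounding down to an even integer.
\end{proposition}
\begin{proof}
If $P$ is hospital $i$'s expected gain, its incentive constraint is $2\nu_i+P(G)\geqslant2\nu_i'+P(G')+2\nu(G[H])$. The other assertions hold because $\nu_j'=\nu_j$ and $2\lambda$ is even and nonnegative.
\end{proof}

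\section{The clearinghouse's problem}

A mechanism \emph{guarantees the share} $\rho$ if $\E|f(G)|\geqslant\rho\,\nu(G)$ for every $G$. Its \emph{ratio} is the reciprocal of the largest share it guarantees. The clearinghouse has no prior over instances. It takes the environment and the notion of truthfulness as given and minimizes the ratio. Recourse makes every deviation weakly more profitable, so a lower bound proved without recourse holds in both environments.

\section{Optimal mechanisms}

\subsection{Preliminary intuition}\label{se:pre}

Let $G$ be the path $v_1v_2\cdots v_7$, with $V_1=\{v_1,v_4,v_5,v_6\}$ and $V_2=\{v_2,v_3,v_7\}$. Fix a mechanism that is truthful in expectation without recourse and guarantees the share $\rho$. Let $\pi$ be the probability that it chooses $\{v_1v_2,v_3v_4\}$ in $G-\{v_5,v_6\}$. Let $\tau$ be the probability that it chooses $v_6v_7$ in $G[\{v_1,v_6,v_7\}]$. The guarantee requires $\pi\geqslant2\rho-1$ and $\tau\geqslant\rho$.

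In $G$, hospital 1 gets at least $2+2\pi$ by hiding $v_5$ and $v_6$. In $G-\{v_2,v_3\}$, it gets $2+\tau$ by hiding $v_4$ and $v_5$, so in that graph $v_6v_7$ is chosen with probability at least $\tau$. Hospital 2 therefore gets at least $2+\tau$ in $G$ by hiding $v_2$ and $v_3$. At most six vertices of $G$ can be covered, so
\begin{equation}\label{eq:path}
2\pi+\tau\leqslant2.
\end{equation}
It follows that $\rho\leqslant4/5$. For a deterministic mechanism, \eqref{eq:path} gives $\pi+\tau\leqslant1$. A universally truthful mechanism inherits this inequality, and so has $\rho\leqslant2/3$.

The example also shows what a mechanism with $\rho=4/5$ has to do. In $G$ it owes the hospitals gains of $6/5$ and $4/5$. It pays them by choosing gains $(1,1)$ with probability $4/5$ and gains $(2,0)$ with probability $1/5$. Thus the probability with which the edge $v_6v_7$ is refused goes to hospital 1's preferred matching. The task is to extend these promises to all graphs.

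\subsection{Optimal mechanisms without recourse}

Let $r_i=\max_Mu_i(M)$, and define
\[
c_i=\min\{r_i-2\nu_i,\,2s\},\qquad w_i=c_i-(r_j-\nu)^+,
\]
where $x^+=\max\{x,0\}$. The number $c_i$ is the largest gain that hospital $i$ can have while the other's gain is nonnegative. I call $w_i$ its \emph{claim}.

\begin{theorem}[No recourse, truthfulness in expectation]\label{th:exp}
Assume there is no recourse.
\begin{enumerate}[(i)]
\item Every mechanism that is truthful in expectation has ratio at least $5/4$.
\item Every instance has a lottery over at most three matchings whose expected gains are
\begin{equation}\label{eq:promise}
P_i=\tfrac45\min\{c_i,s\}+\tfrac25(w_i-s)^+,\qquad i=1,2.
\end{equation}
The mechanism that chooses this lottery is truthful in expectation and has ratio $5/4$.
\end{enumerate}
\end{theorem}

The first term of \eqref{eq:promise} is four fifths of an equal split of the total gain $2s$, capped by what the hospital can use. The second is a bonus for a hospital whose claim exceeds an equal split. The deduction $(r_j-\nu)^+$ in the claim serves two purposes. Hospital $i$ cannot lower it by hiding vertices, and it ensures that $w_1+w_2\leqslant2s$, so at most one bonus is ever due.

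\begin{theorem}[No recourse, universal truthfulness]\label{th:univ}
Assume there is no recourse.
\begin{enumerate}[(i)]
\item Every universally truthful mechanism has ratio at least $3/2$.
\item Let $e=\min\{c_1,c_2,s\}$, and let $z_i$ be $(\min\{w_i,2\nu_j\})^+$ rounded down to an even integer. There is a matching with gains $(e,e)$ and a matching with gains $(z_1,z_2)$. Choosing them with probabilities $2/3$ and $1/3$ is universally truthful and has ratio $3/2$.
\end{enumerate}
\end{theorem}

\subsection{Optimal universally truthful mechanism with recourse}

With recourse it matters which vertices are covered, since an uncovered vertex may have a hidden partner. Fix a maximum matching $B_i$ of $G[V_i]$ by a procedure that looks only at $G[V_i]$. Consider three deterministic rules.
\begin{enumerate}[(1)]
\item The \emph{internal-first rule} of \cite{AFKP} chooses a largest matching among those with $\nu_1$ internal edges in $V_1$ and $\nu_2$ internal edges in $V_2$.
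\item For $i=1,2$, the \emph{exclusive rule for $i$} maximizes $u_i(M)$ subject to $V(M)\cap V_j=V(B_j)$.
\end{enumerate}

\begin{theorem}[Recourse, universal truthfulness]\label{th:rec}
Assume there is recourse.
\begin{enumerate}[(i)]
\item Every universally truthful mechanism has ratio at least $5/3$.
\item The mechanism that uses the internal-first rule with probability $3/5$ and each exclusive rule with probability $1/5$ is universally truthful and has ratio $5/3$.
\end{enumerate}
\end{theorem}

The three rules serve three kinds of exchange: those that benefit both hospitals, those that benefit only hospital 1, and those that benefit only hospital 2. The share $\rho$ calls for probabilities $\rho$, $2\rho-1$ and $2\rho-1$, respectively. If a deterministic truthful mechanism can serve only one kind, then $5\rho-2\leqslant1$.

The path example separates the first kind from the others. The new step separates the second kind from the third. A mechanism that serves both owes a gain to each hospital in a suitable graph. By adding vertices, one can then force it to carry out an exchange of the first kind. That exchange bars it from serving hospital 2 alone in certain larger graphs.

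\subsection{Comparing the two environments}

Recourse raises the optimal universally truthful ratio from $3/2$ to $5/3$. It is also costly under the weaker notion of truthfulness.

\begin{theorem}[Recourse, truthfulness in expectation]\label{th:sep}
With recourse, every mechanism that is truthful in expectation has ratio at least $14/11$.
\end{theorem}

The proof builds a graph in which each hospital has a report that turns any surplus realized by the mechanism into its own gain. After either report, the surplus is $3/7$ of the maximum matching. If the mechanism realizes a fraction of it, the deviating hospital gains about the same fraction of the total gain available in the true graph. The two fractions can therefore sum to at most about one, and one of the reports yields a share of at most about $\frac47+\frac12\cdot\frac37=\frac{11}{14}$.

\section{Extensions and discussion}

\subsection{Computation and more hospitals}

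The numbers $\nu$, $\nu_i$ and $r_i$, and the three rules of Theorem~\ref{th:rec}, are maximum-weight matching computations. The matchings in Theorems~\ref{th:exp} and~\ref{th:univ} are found by the basis exchanges and edge reductions in Claim~\ref{cl:deliver}. Hence all three mechanisms run in polynomial time. The lower bounds extend to any larger number of hospitals, since the additional hospitals may own no vertices. The upper bounds are proved only for two.

\subsection{Recourse and the earlier upper bound}

Give internal edges weight $1$ and external edges weight $1/2$, and toss a fair coin between a largest and a smallest matching of maximum weight. To my understanding, this is the rule with ratio $3/2$ in \cite{CFP}. Now take the ten-vertex path with owners $1,2,2,1,1,1,1,2,2,1$, a two-hospital version of an example in \cite{AFKP}. Hospital 1 gets $4$ by reporting everything. If it hides the two middle vertices and has recourse, it gets $6$ or $4$ with equal probability. This rule should therefore be compared with Theorem~\ref{th:exp}. No proof below depends on this remark.

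\section{Conclusion}

For two hospitals, the optimal universally truthful ratio is $5/3$ with recourse and $3/2$ without it. Without recourse, truthfulness in expectation lowers the optimal ratio to $5/4$. A clearinghouse that can prevent private use of the pairs reported to it thus obtains a strictly better guarantee under either notion. The exact ratio for truthfulness in expectation with recourse is not determined here, and neither are the ratios for three or more hospitals.

\section{Proofs}

\subsection{Proofs of Theorems~\ref{th:exp} and~\ref{th:univ}}

Both lower bounds were derived in subsection~\ref{se:pre}. For the upper bounds I use the following theorem of \cite{EF}: the vertex sets contained in $V(M)$ for some matching $M$ are the independent sets of a matroid, whose bases are the vertex sets of the maximum matchings.

The rank of $V_i$ in this matroid is $r_i$. So one basis has $r_1$ vertices in $V_1$, another has $r_2$ vertices in $V_2$, and single exchanges lead from the first to the second. This gives $r_1+r_2\geqslant2\nu$, hence $c_1+c_2\geqslant2s$. It also gives the following fact.
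\begin{enumerate}
\item[(F)] Every integer vector $(g_1,g_2)$ with $g_1+g_2=2s$, $g_1\leqslant c_1$ and $g_2\leqslant c_2$ is the gain vector of a maximum matching.
\end{enumerate}

\begin{claim}\label{cl:hide}
The functions $s$, $c_i$, $c_j$ and $w_i$ are hiding-proof for $i$.
\end{claim}
\begin{proof}
A matching of $G'$ can be combined with a maximum matching of $G[H]$. Thus $s\geqslant s'-\lambda$ and $r_i-2\nu_i\geqslant r_i'-2\nu_i'-2\lambda$. Also $r_j\geqslant r_j'$ and $\nu_j=\nu_j'$. This settles $s$, $c_i$ and $c_j$.

For $w_i$ it suffices to prove $r_j-\nu\leqslant r_j'-\nu'$, and by induction we may take $H=\{v\}$. Removing the edge at $v$ from a matching uncovers at most one vertex of $V_j$, so $r_j\leqslant r_j'+1$. We are done unless $\nu=\nu'$ and $r_j>r_j'$. In that case take a maximum matching $M$ of $G'$ with $u_j(M)=r_j'$. The set $V(M)$ is a basis for $G$. Add a vertex of $V_j$ to $V(M)\cap V_j$ while preserving independence in $G$, and extend the result to a basis using elements of $V(M)$. This basis avoids $v$. It is therefore the vertex set of a matching of $G'$ that covers $r_j'+1$ vertices of $V_j$, a contradiction.
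\end{proof}

\begin{claim}\label{cl:deliver}
Let $x_1,x_2$ be nonnegative integers whose sum is even and at most $2s$. Suppose that $x_i\leqslant c_i$ and $x_i-x_j\leqslant2\nu_j$ for $i=1,2$. Then some matching has gains exactly $(x_1,x_2)$.
\end{claim}
\begin{proof}
By (F) with $g_1=\max\{x_1,2s-c_2\}$, some matching has gains at least $(x_1,x_2)$. Let $M$ be such a matching with the fewest edges. If both gains exceeded their targets, $M$ would have an external edge, which could be removed. So $g_j(M)=x_j$ for some $j$.

Suppose that $g_i(M)>x_i$. By parity, $g_i(M)\geqslant x_i+2$. Then $M$ has no internal edge in $V_i$, as such an edge could be removed. It has $u_i(M)\geqslant2$ external edges, and its number of internal edges in $V_j$ is
\[
\tfrac12\bigl(u_j(M)-u_i(M)\bigr)\leqslant\tfrac12(2\nu_j+x_j-2\nu_i-x_i-2)\leqslant\nu_j-1.
\]
Augment these internal edges within $G[V_j]$, so that they cover two more vertices. Then remove two external edges, including any that meet those two vertices. The result is a matching with one edge fewer than $M$ and with gains $g_i(M)-2$ and $x_j$. This contradicts the choice of $M$.
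\end{proof}

\begin{claim}\label{cl:size}
We have $w_1+w_2\leqslant2s$. If $\delta=s-c_j$ is positive, then $\delta\leqslant\nu_j$ and $w_i\geqslant s+2\delta-\nu_j$.
\end{claim}
\begin{proof}
The first assertion follows by adding $w_i\leqslant r_i-2\nu_i-r_j+\nu$ over $i=1,2$. Let $\delta>0$. Then $c_i\geqslant2s-c_j=s+\delta$. By (F), some matching gives hospital $i$ the gain $s+\delta$ and hospital $j$ the gain $s-\delta$, so \eqref{eq:basic} yields $\delta\leqslant\nu_j$. Since $c_j=r_j-2\nu_j$, we have $r_j-\nu=\nu_j-\nu_i-\delta$. Hence $(r_j-\nu)^+\leqslant\nu_j-\delta$, and the bound on $w_i$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exp}(ii)]
\emph{Truthfulness.} Checking the cases $w_i>s$ and $w_i\leqslant s$, and using $w_i\leqslant c_i$, we find
\begin{equation}\label{eq:maxmin}
P_i=\max\Bigl\{\tfrac45\min\{c_i,s\},\ \min\bigl\{\tfrac45c_i,\ \tfrac25s+\tfrac25w_i\bigr\}\Bigr\}.
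\end{equation}
By Claim~\ref{cl:hide} and Proposition~\ref{pr:promise}, a mechanism with these expected gains is truthful in expectation.

\emph{Delivery.} By Claim~\ref{cl:size}, at most one hospital has $w_i>s$, and $w_i\leqslant2s$. So $P_1+P_2\leqslant2s$. The matching $B_1\cup B_2$ has gains $(0,0)$, which settles the case $s=0$. Let $s>0$ and $y=\frac54(P_1,P_2)$. By \eqref{eq:maxmin}, $\min\{c_i,s\}\leqslant y_i\leqslant c_i$.

If $y_1+y_2\geqslant2s$, scale $y$ down to a vector $\hat y$ with sum $2s$. It lies between $(c_1,2s-c_1)$ and $(2s-c_2,c_2)$, which are gain vectors by (F). Since $P_1+P_2\leqslant2s$, the promise lies between $(0,0)$ and $\hat y$.

If $y_1+y_2<2s$, then $c_j<s$ for some $j$, and $c_i>s$. Thus $y_j=c_j$ and $c_j<s\leqslant y_i<2s-c_j$. So $(y_i,y_j)$ lies between $(c_j,c_j)$ and $(2s-c_j,c_j)$, which are gain vectors by Claim~\ref{cl:deliver} and (F). The promise lies between $(0,0)$ and $y$. In both cases three matchings suffice.

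\emph{Ratio.} If $c_1,c_2\geqslant s$, then $P_1+P_2\geqslant\frac85s$. If $\delta=s-c_j>0$, Claim~\ref{cl:size} gives
\[
P_1+P_2\geqslant\tfrac45(2s-\delta)+\tfrac25(2\delta-\nu_j)=\tfrac85s-\tfrac25\nu_j.
\]
Either way the expected size $\nu_1+\nu_2+\frac12(P_1+P_2)$ is at least $\frac45\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:univ}(ii)]
We have $z_i\leqslant c_i\leqslant2s$ and $z_i\leqslant2\nu_j$. If $z_1$ and $z_2$ are both positive, then $z_1+z_2\leqslant w_1+w_2\leqslant2s$. So Claim~\ref{cl:deliver} supplies a matching with gains $(z_1,z_2)$, as well as one with gains $(e,e)$. Each of the two resulting rules is truthful by Claim~\ref{cl:hide} and Proposition~\ref{pr:promise}.

The expected total gain is $\frac43e+\frac13(z_1+z_2)$, which is at least $\frac43s$ if $e=s$. Otherwise $e=c_j=s-\delta$ for some $j$, with $0<\delta\leqslant\min\{s,\nu_j\}$. By Claim~\ref{cl:size}, both $w_i$ and $2\nu_j$ are at least the even integer $4\delta-2\nu_j$. So is $z_i$, and the expected total gain is at least $\frac43s-\frac23\nu_j$. In both cases the expected size is at least $\frac23\nu$.
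\end{proof}

\subsection{Proof of Theorem~\ref{th:rec}}

\begin{claim}\label{cl:upper}
The three rules are truthful with recourse, and their mixture guarantees the share $3/5$.
\end{claim}
\begin{proof}
Let hospital $i$ deviate under the internal-first rule. The final matching, including its private edges, has $\nu_j$ internal edges in $V_j$. While it has fewer than $\nu_i$ internal edges in $V_i$, augment them within $G[V_i]$ and remove the at most two external edges that are in the way. This never lowers $u_i$. We reach a matching that the rule considers in $G$. Among those matchings the largest ones maximize $u_i$, so the deviation does not pay.

Under the exclusive rule for $i$, a deviation by $i$ ends in a matching that covers exactly $V(B_j)$ in $V_j$, so it does not pay. If $j$ deviates, the rule covers exactly $V(B_j')$ in $V_j$. The private edges of $j$ together with $B_j'$ form a matching of $G[V_j]$. So $j$ gets at most $2\nu_j$, its truthful payoff.

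Let $B=B_1\cup B_2$. The symmetric difference of $B$ and a maximum matching contains $s$ disjoint $B$-augmenting paths, each with an external edge. Let $s_1$, $s_2$ and $s_3$ count those with one, two, and at least three external edges. A path with $t$ external edges has at least $t-1$ edges of $B$, so $|B|\geqslant s_2+2s_3$. Augmenting along a path with one external edge preserves the number of internal edges of each hospital. A path with two external edges has both ends in one hospital, and augmenting along it preserves the covered set of the other. The expected size is therefore at least
\[
|B|+\tfrac35s_1+\tfrac15s_2\geqslant\tfrac35(|B|+s_1+s_2+s_3)=\tfrac35\nu.\qedhere
\]
\end{proof}

For the lower bound, fix an integer $L\geqslant2$. Positive integers $n_1,\dots,n_L$ will be chosen at the end. Build a graph $\mathcal G$ level by level. At level $0$, hospital 1 owns two vertices $x_0$ and $o$, hospital 2 owns $b_0$, and the only edge is $x_0b_0$. For each $\ell=1,\dots,L$, add a fresh \emph{gadget}; the level is suppressed in the names of its vertices.
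\begin{itemize}
\item There are $L$ paths $x_tp_tq_ty_th_t$, for $t=1,\dots,L$. Hospital 1 owns $x_t,y_t,h_t$, and hospital 2 owns $p_t,q_t$.
\item Hospital 1 owns a path $a_1a_2\cdots a_{2n_\ell}$. Both of its ends are adjacent to every $h_t$.
\item Each $a_t$ has a neighbor $b_t$ of degree one, owned by hospital 2.
\end{itemize}
Let $U_\ell$ be the set of all vertices of hospital 1 created so far. Its \emph{core} $C_\ell$ consists of all its vertices other than the $x$-vertices of levels $0,\dots,\ell$. To finish the level, give hospital 1 two more vertices, the \emph{guards} of level $\ell$. They are adjacent to each other and to all of $C_\ell$, and they do not belong to $U_\ell$.

The $x$-vertices have no internal edges. The edges $y_th_t$, the edges $a_{2t-1}a_{2t}$, and the edges joining the two guards of a level match all of $C_\ell$ except $o$. So hospital 1 covers $|C_\ell|-1$ vertices of $U_\ell$ on its own.

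Let $Y_0=\{b_0\}$, and let $Y_\ell$ consist of $b_0$ and hospital 2's vertices of level $\ell$. Let $\Gamma_\ell=\mathcal G[U_\ell\cup Y_\ell]$. The gadget of level $\ell$ is a connected component of $\Gamma_\ell$, and the only external edge outside it is $x_0b_0$. Two reports in $\Gamma_\ell$ serve as \emph{tests}.
\begin{itemize}
\item In $S_\ell$, hospital 1 reports only the $x_t$ and $y_t$ of level $\ell$. Call the $x_t$ \emph{outer} and the $y_t$ \emph{inner}.
\item In $T_\ell$, hospital 2 reports only the $b_t$ of level $\ell$. Call $b_t$ \emph{outer} for odd $t$ and \emph{inner} for even $t$.
\end{itemize}
In a test, the hospital that owns the outer and inner vertices is the \emph{guest} $i$, and the other is the \emph{host} $j$.

\begin{claim}\label{cl:test}
Deleting the inner vertices from a test leaves a graph with matching number $\nu_j$. A matching of a test with $g_j\geqslant0$ has $g_j=0$ and covers equally many outer and inner vertices.
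\end{claim}
\begin{proof}
The graph $S_\ell$ consists of the paths $x_tp_tq_ty_t$ and isolated vertices, so both assertions are immediate. In $T_\ell$, only one component has external edges. Hospital 1's part of it has a perfect matching with $L+n_\ell$ edges. Once the inner vertices are deleted, the $h_t$ and the odd $a_t$ form a vertex cover of that size. If $g_1\geqslant0$, all of hospital 1's vertices in this component are covered, and $g_1=0$. Each $y_t$ is then matched to $h_t$, so every other internal edge used in the component joins an odd $a_t$ to an even one. Equally many odd and even $a_t$ are left for hospital 2.
\end{proof}

Fix a deterministic mechanism $f$ that is truthful with recourse. For a test $T$, let $\beta(T)$ be the number of inner vertices covered by $f(T)$. By individual rationality and Claim~\ref{cl:test}, $|f(T)|=\nu_j+\beta(T)$. The next claim shows that a large $\beta(T)$ limits what $f$ can give the host elsewhere.

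\begin{claim}\label{cl:block}
Let $T$ be a test whose host owns the set $W$, and let $U\subseteq W$ contain no neighbor of the guest's vertices. Let $\Lambda$ be an instance in which the host's internal graph is $T[U]$ and the guest owns a set $Y$ disjoint from $T$. Suppose that $f(\Lambda)$ covers $Y$ and that $\beta(T)\geqslant|Y|$. Then $\Lambda$ has a matching $M'$ that covers $Y$, has $u_j(M')\geqslant2\nu(T[U])$, and satisfies
\begin{equation}\label{eq:block}
u_j(M')+2\nu(T[W\setminus V(M')])\leqslant2\nu(T[W]).
\end{equation}
\end{claim}
\begin{proof}
Let $N$ be the number of inner vertices, and write $\beta=\beta(T)$. Form $G^*$ from the union of $T$ and $\Lambda$ by giving the guest a new \emph{partner} for each inner vertex. The partner is adjacent to that vertex and to all of $Y$. Deleting $Y$ and the inner vertices isolates the partners, so Claim~\ref{cl:test} gives $\nu(G^*)\leqslant\nu(T[W])+N+|Y|$.

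In $G^*$ the guest can make the report that produces $T$. It can then match the $N-\beta$ uncovered inner vertices to their partners, and match $Y$ to other partners. The final matching has $\nu(T[W])+N+|Y|$ edges, so it is maximum, and the host's gain in it is zero. By truthfulness the guest receives the entire available gain in $G^*$. Hence $u_j(f(G^*))\leqslant2\nu(T[W])$.

Let $G^{**}=G^*-(W\setminus U)$. Here the outer vertices are isolated, and each inner vertex is adjacent only to its partner. By reporting only $Y$, the guest can cover all its vertices except the outer ones. So $f(G^{**})$ covers them too. It therefore consists of the edges from inner vertices to partners and a matching $M'$ of $\Lambda$ that covers $Y$. Individual rationality in $G^{**}$ gives $u_j(M')\geqslant2\nu(T[U])$. Inequality \eqref{eq:block} holds because the host cannot profit in $G^*$ from hiding $W\setminus U$.
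\end{proof}

Let $\theta_\ell=2\max_{0\leqslant k<\ell}|Y_k|$. Say that $f$ \emph{passes} $S_\ell$ if $\beta(S_\ell)\geqslant2$, and that it passes $T_\ell$ if $\beta(T_\ell)\geqslant\theta_\ell$. Let $A$ be the instance consisting of the single edge $x_0b_0$.

\begin{claim}\label{cl:edge}
If $f(A)$ is nonempty, then $f$ passes no test.
\end{claim}
\begin{proof}
Suppose it passes one. Apply Claim~\ref{cl:block} with $\Lambda=A$, where $U$ is the host's end of the edge and $Y$ is the guest's end. The matching $M'$ covers the vertex in $U$, which is isolated in $T[W]$. The left side of \eqref{eq:block} is then $1+2\nu(T[W])$, a contradiction.
\end{proof}

\begin{claim}\label{cl:both}
If $f$ passes $S_k$ and $T_k$, then it passes no $T_\ell$ with $\ell>k$.
\end{claim}
\begin{proof}
\emph{Step 1: both gains in $M=f(\Gamma_k)$ are positive.} Suppose hospital 1 makes the report $S_k$. Then $\beta=\beta(S_k)\geqslant2$ of the $x_t$ are covered, and $\beta$ of the $h_t$ lose their neighbor $y_t$. The hospital can match two of these $h_t$ to the ends of the $a$-path and match the interior of that path perfectly. It matches the rest of its core as it would on its own. Its gain is $\beta-(\beta-2)=2$. If hospital 2 makes the report $T_k$ and matches the edges $p_tq_t$ privately, its gain is $2\beta(T_k)>0$. So both gains in $M$ are positive. In particular, $M$ covers some $b$-vertex.

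\emph{Step 2: fixing hospital 2's covered set.} Form $\Lambda$ from $\Gamma_k$ by attaching a new vertex of degree one, owned by hospital 2, to each vertex of $Y_k\setminus V(M)$. Let $Y$ be hospital 2's vertex set in $\Lambda$. By hiding the new vertices and using recourse, the hospital can cover $Y$. So $f(\Lambda)$ covers $Y$.

Suppose that $f$ passes $T_\ell$ for some $\ell>k$. Since $|Y|\leqslant\theta_\ell$, Claim~\ref{cl:block} applies with $U=U_k$ and $W=U_\ell$. Remove from the resulting matching the edges at the new vertices. This leaves a matching $M'$ of $\Gamma_k$ that covers the same vertices of hospital 2 as $M$, has $g_1(M')\geqslant0$, and satisfies \eqref{eq:block}.

\emph{Step 3: $M'$ covers an $x$-vertex.} Suppose not. Then neither matching contains $x_0b_0$, so both contain an edge $a_tb_t$ of the gadget $K$ of level $k$. Outside $K$ both use only internal edges of hospital 1, which yield no positive gain. Since $g_1(M')\geqslant0$, the vertices of hospital 1 that $M'$ covers in $K$ are exactly its core vertices there. Since $g_1(M)>0$, the matching $M$ covers more vertices of $K$ than $M'$ does.

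Hence $M\triangle M'$ contains an $M'$-augmenting path in $K$. Its ends are covered by $M$ and not by $M'$, so they are $x$-vertices. It avoids $a_t$. But $K-a_t$ is bipartite with all $x$-vertices on one side. Indeed, put the $x$-, $q$- and $h$-vertices on one side, and the $p$- and $y$-vertices and the surviving ends of the $a$-path on the other. The remaining edges form disjoint trees hanging from those ends. An augmenting path has odd length, so we have a contradiction.

\emph{Step 4: $M'$ violates \eqref{eq:block}.} Let $M'$ cover $\xi\geqslant1$ of the $x$-vertices and leave $\eta$ vertices of $C_k$ uncovered. Then $g_1(M')=\xi+1-\eta\geqslant0$. The set $C_\ell\setminus C_k$ has a perfect matching that includes the edge between the guards of level $k$. Using it shows that the left side of \eqref{eq:block} minus the right side is at least $g_1(M')$, which is positive if $\eta\leqslant1$. If $\eta\geqslant2$, match the two guards to uncovered vertices of $C_k$ instead. The difference is then at least $g_1(M')+2>0$.
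\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rec}]
By Claims~\ref{cl:edge} and~\ref{cl:both}, every deterministic truthful $f$ satisfies
\begin{equation}\label{eq:count}
L\,|f(A)|+\#\{\text{tests that $f$ passes}\}\leqslant L+1.
\end{equation}
Let $f$ be drawn from a lottery that guarantees the share $\rho$. Then $\E|f(A)|\geqslant\rho$. In $S_\ell$ we have $L+\E\beta(S_\ell)\geqslant2\rho L$ and $\beta(S_\ell)\leqslant L$. So $S_\ell$ is passed with probability at least $2\rho-1-1/L$.

In $T_\ell$, write $\nu_1=n_\ell+\gamma_\ell$. Both $\gamma_\ell$ and $\theta_\ell$ depend only on $L$ and $n_1,\dots,n_{\ell-1}$, so we may choose $n_\ell\geqslant L(\gamma_\ell+\theta_\ell)$. Since $\nu(T_\ell)\geqslant\nu_1+n_\ell$, the guarantee gives $\E\beta(T_\ell)\geqslant(2\rho-1)n_\ell-\gamma_\ell$. As $\beta(T_\ell)\leqslant n_\ell$, this test too is passed with probability at least $2\rho-1-1/L$.

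Taking expectations in \eqref{eq:count} gives $L(5\rho-2)-2\leqslant L+1$. Letting $L\to\infty$ yields $\rho\leqslant3/5$. This proves (i), and (ii) follows from (i) and Claim~\ref{cl:upper}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:sep}}

Fix a positive integer $D$ and let $N=D\,6^{D-1}$. Take $D$ \emph{nodes} for each word in $\{1,\dots,6\}^D$, so there are $6N$ nodes. Each hospital owns a copy of the following graph.
\begin{itemize}
\item Each node has two vertices, a \emph{hub} and a \emph{tip}. A tip is adjacent to a hub whenever the tip's word is at most the hub's word in every coordinate.
\item There are $2N$ \emph{relays}. Each is adjacent to all hubs and to a \emph{leaf} of its own.
\item There are $4N$ \emph{singles}, which have no internal edges.
\end{itemize}
The vertices other than singles have a perfect matching, so $\nu_1=\nu_2=8N$.

Choose one of the $D$ coordinates uniformly at random. The \emph{letter} of a word, and of its hubs and tips, is its entry in that coordinate. For each of the two ordered pairs $(i,j)$, add three independent, uniformly random perfect matchings between the following sets.
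\begin{center}
\begin{tabular}{llc}
\hline
Vertices of $i$ & Vertices of $j$ & Edges\\
\hline
tips with letter $3,4,5$ & hubs with letter $1,2$ and tips with letter $6$ & $3N$\\
leaves & tips with letter $1,2$ & $2N$\\
singles & hubs with letter $3,4,5,6$ & $4N$\\
\hline
\end{tabular}
\end{center}
Call the resulting random instance $G$. The hubs, the leaves and the tips with letter $6$ form a vertex cover of size $18N$. So $s\leqslant2N$, and the two gains sum to at most $4N$.

Let $f$ be truthful in expectation with recourse and guarantee the share $\rho$. Before running $f$, permute the names within $V_1$ and within $V_2$ uniformly at random, and undo the permutation afterwards. This preserves both properties on all instances that use these names. We may therefore assume that $f$ commutes with such permutations.

Let hospital $i$ report only its hubs with letter $1$ or $2$, its tips with letter at least $3$, its leaves and its singles. No internal edge joins two of these vertices. Each has exactly one external neighbor, and these neighbors are all the hubs and tips of $j$. The reported graph $G'$ is thus $G[V_j]$ with one vertex of degree one attached to every hub and tip. Up to the names of hospital $i$'s vertices, it is the same for every realization of $G$. Hence the set $Z$ of vertices of $j$ that $f(G')$ matches externally is independent of the random coordinate and the random matchings.

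\begin{claim}\label{cl:fraction}
Almost surely, $Z$ contains the same fraction $\phi$ of the hubs of $j$ as of its tips. Moreover, $\E\phi\geqslant(7\rho-4)/3$.
\end{claim}
\begin{proof}
The singles of $j$ are isolated in $G'$, so individual rationality forces all its other vertices to be covered almost surely. Its leaves are then matched to its relays, and every other internal edge used joins a hub to a tip. This proves the first assertion. The matching has $8N+6N\phi$ edges, while $\nu(G')=14N$. This proves the second.
\end{proof}

Call a reported vertex of $i$ \emph{used} if $f(G')$ covers it. Each node has one reported vertex. Let $m_\omega$ count the used ones among the nodes with word $\omega$, and let $m_{\rm leaf}$ and $m_{\rm single}$ count the used leaves and singles. Define
\[
R=\sum_\omega|m_\omega-D\phi|+|m_{\rm leaf}-2N\phi|+|m_{\rm single}-4N\phi|.
\]

\begin{claim}\label{cl:gain}
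With recourse, the report gives hospital $i$ a gain of at least $4N\phi-R$.
\end{claim}
\begin{proof}
Match hub to tip in each node whose reported vertex is unused, and match each unused leaf to its relay. Apart from singles, this leaves $m_\omega$ tips for each word with letter $1$ or $2$, $m_\omega$ hubs for each other word, and $m_{\rm leaf}$ relays. For a word $\omega$ with letter $1$ or $2$, let $\omega^+$ be the word obtained by raising that letter by two. Match as many remaining tips of $\omega$ as possible to remaining hubs of $\omega^+$. Match as many remaining relays as possible to remaining hubs with letter $5$ or $6$. All edges needed for this are present. The number of uncovered vertices other than singles is
\[
\sum_{\omega:\text{ letter}\leqslant2}|m_\omega-m_{\omega^+}|+\Bigl|m_{\rm leaf}-\sum_{\omega:\text{ letter}\geqslant5}m_\omega\Bigr|
\leqslant\sum_\omega|m_\omega-D\phi|+|m_{\rm leaf}-2N\phi|.
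\]
The gain is $m_{\rm single}$ minus this number.
\end{proof}

\begin{claim}\label{cl:error}
$\E R\leqslant84N/\sqrt D$.
\end{claim}
\begin{proof}
Condition on $Z$. A \emph{class} is the set of hubs of $j$, or of tips of $j$, with a given letter. Fix a letter $a$, and let $\chi_d=\mathbf 1[\omega_d=a]-\frac16$ for $d=1,\dots,D$. Under the uniform measure on nodes, these functions are orthogonal and have norm at most one. Let $\zeta$ indicate the nodes whose hub is in $Z$. Bessel's inequality gives $\sum_d\langle\zeta,\chi_d\rangle^2\leqslant1$. When coordinate $d$ is chosen, the density of $Z$ among the hubs with letter $a$ is $\phi+6\langle\zeta,\chi_d\rangle$. Its expected distance from $\phi$ is thus at most $6/\sqrt D$. The same holds for tips, and for any fixed union of classes.

Now condition on the coordinate as well. Each term of $R$ concerns a set of $n\geqslant D$ reported vertices. Their external neighbors form a uniformly random $n$-element subset of a union of classes. The number used is therefore hypergeometric, with standard deviation at most $\sqrt n\leqslant n/\sqrt D$. Its mean is $n$ times the density of $Z$ in that union. For the term of a word, the union depends only on the letter, and each letter accounts for $N$ reported vertices whichever coordinate is chosen. There are $12N$ reported vertices in all, so $\E R\leqslant12N(1+6)/\sqrt D$.
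\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sep}]
By truthfulness and Claims~\ref{cl:fraction}--\ref{cl:error}, each hospital's expected gain in the random instance $G$ is at least $4N(7\rho-4)/3-84N/\sqrt D$. The two gains sum to at most $4N$. Letting $D\to\infty$ gives $(7\rho-4)/3\leqslant1/2$, that is, $\rho\leqslant11/14$.
\end{proof}

\end{document}
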